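\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{THEOREM}[section]
\newtheorem{cor}[thm]{COROLLARY}
\newtheorem{defn}[thm]{DEFINITION}
\newtheorem{lemma}[thm]{LEMMA}
\newtheorem{prop}[thm]{PROPOSITION}

\newcommand{\F}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\mR}{{\mathbb R}}
\newcommand{\mC}{{\mathbb C}}
\newcommand{\mZ}{{\mathbb Z}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\id}{{\rm id}}

\begin{document}

\title{Compact foliations and the first cohomology of bad leaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that if all leaves of a $C^{1+\alpha}$-foliation are compact and the
leaf space is not Hausdorff, then some leaf has a finite covering with
positive first Betti number. Vogt proved this in 1982 in codimension at most
four, or at most five on a compact manifold; here the codimension is
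arbitrary. For $C^\infty$-foliations the conclusion holds for every leaf with
infinite holonomy. In fact, the Taylor series of the holonomy of a compact
leaf form a virtually solvable group as soon as the nearby leaves are closed.
This is a smooth counterpart of a theorem of Rib\'on on holomorphic germs,
and an example shows that the holonomy group itself can be free.
\end{abstract}

\thanks{2020 {\it Mathematics Subject Classification}. Primary: 57R30;
Secondary: 37C85, 20F16}

\thanks{Keywords: compact foliation, bad set, Thurston stability, holonomy,
recurrence}

\maketitle

\section{Introduction}\label{sec-intro}

A foliation $\F$ of a manifold $M$ is {\it compact} if each of its leaves is
a compact manifold, and {\it compact Hausdorff} if in addition the leaf space
is Hausdorff. By the work of Epstein \cite{Epstein1976} and Millett
\cite{Millett}, the second condition holds exactly when all holonomy groups
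are finite. A compact leaf with finite holonomy is {\it stable}, that is, it
has a basis of saturated neighborhoods \cite{Reeb}. When $M$ is compact,
every compact foliation of codimension one or two is compact Hausdorff
\cite{Reeb,Epstein1972,Vogt1976,EMS}. The examples of Sullivan
\cite{Sullivan} and of Epstein and Vogt \cite{EV} show that this fails from
codimension three on. The union $X$ of the leaves with infinite holonomy is
called the {\it bad set} of $\F$.

It is natural to ask which manifolds can be leaves in $X$. If such a leaf has
finite linear holonomy, then Thurston's stability theorem \cite{Thurston}
provides a finite covering of it with non-zero first real cohomology. That
theorem is silent when the linear holonomy is, say, a dense subgroup of
${\rm SO}(n)$ with property (T). Vogt \cite{Vogt1982} proved that a compact
foliation with $X\neq\emptyset$ always has a leaf in $X$ with a finite
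covering $L'$ such that $H^1(L';\mR)\neq0$, provided that the codimension is
at most four, or at most five if $M$ is compact. To our knowledge, it has
remained open whether the restriction on the codimension is needed. Our first
result removes it.

\begin{defn}
A group is {\em virtually indicable} if it has a subgroup of finite index
which maps onto $\mZ$.
\end{defn}

The holonomy group of a leaf is a quotient of its fundamental group. Thus a
leaf with virtually indicable holonomy has a finite covering with positive
first Betti number.

\begin{thm}\label{thm-main}
Let $\F$ be a compact $C^{1+\alpha}$-foliation, $\alpha>0$, of any
codimension, on a manifold $M$ which need not be compact. Then the bad set
contains a dense set of points whose leaves have virtually solvable linear
holonomy and virtually indicable holonomy.
\end{thm}

\begin{cor}\label{cor-hausdorff}
Let $\F$ be a compact $C^{1+\alpha}$-foliation such that $H^1(L';\mR)=0$ for
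every finite covering $L'$ of every leaf. Then $\F$ is compact Hausdorff.
\end{cor}
\begin{proof}
By Theorem~\ref{thm-main} the bad set is empty.
\end{proof}

The finite coverings cannot be left out of the hypothesis, as
\S\ref{subsec-spheres} shows. Our arguments do use the H\"older condition,
and we leave open the case of foliations which are only $C^1$.

With more differentiability we can treat every leaf, and the other leaves
need only be closed. The {\it formal holonomy group} of a leaf of a
$C^\infty$-foliation is the group of Taylor series of its holonomy germs.

\begin{thm}\label{thm-smooth}
For each $q$ there is an integer $s(q)$ with the following property. Let $L$
be a compact leaf of a foliation $\F$ of codimension $q$, and suppose that
$L$ has an open neighborhood $U$ such that all leaves of $\F|U$ are closed in
$U$.
\begin{enumerate}
\item If $\F$ is $C^{s(q)}$, then the linear holonomy group of $L$ is
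virtually solvable, and the holonomy group of $L$ is either finite or
virtually indicable.
\item If $\F$ is $C^\infty$, then the formal holonomy group of $L$ is
virtually solvable. Its elements tangent to the identity form a solvable
group of derived length at most $2q$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor-T}
In a compact $C^\infty$-foliation, a leaf is stable if all of its finite
coverings have first Betti number zero. In particular, a leaf whose
fundamental group has property {\rm (T)} is stable.
\end{cor}
\begin{proof}
Apply Theorem~\ref{thm-smooth} with $U=M$, and then Reeb stability.
\end{proof}

The closest earlier results are analytic. Ghys \cite{Ghys} showed that a
group generated by real analytic diffeomorphisms close to the identity is
recurrent unless it has a property akin to solvability. Building on this,
Rebelo and Reis \cite{RR} for $n=2$, and Rib\'on \cite{Ribon2015} for all
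$n$, proved that a group of holomorphic germs of $(\mC^n,0)$ with discrete
orbits is virtually solvable. Rib\'on has recently applied this to
holomorphic foliations with closed leaves \cite{Ribon2026}. The literal smooth
analogue is false, so the Taylor series in Theorem~\ref{thm-smooth} cannot be
replaced by the germs:

\begin{thm}\label{thm-free}
There is a $C^\infty$-foliation of codimension three with all leaves closed,
which has a compact leaf whose holonomy group is free of rank two.
\end{thm}

The proofs of Theorems~\ref{thm-main} and \ref{thm-smooth} begin as in
\cite{Ghys,RR,Ribon2015}. A holonomy group which is too large contains maps
close to the identity, and their iterated commutators converge to the
identity on a fixed ball. Since the leaves are closed, each point of the ball
is fixed by almost all of these commutators. For analytic maps this is already
a contradiction, by the identity theorem. A smooth map, however, can be the
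identity on most of the ball without having a trivial germ at the center.

We deal with this in two ways. For Theorem~\ref{thm-main}, we put the center
at a point where a ball in the good set first touches the bad set, as Hurder
and Walczak do in their construction of tame points \cite[\S5]{HW}. On that
ball the finiteness of the holonomy groups is a substitute for analyticity.
For Theorem~\ref{thm-smooth} the center is prescribed, and a new argument is
needed. We prove that at most points the displacement by the commutators of
one level is at least a fixed power of the displacement at the previous level,
so that it never vanishes. This inequality comes from the Nullstellensatz and
the bound on the derived length of solvable Lie algebras of vector fields. It
yields Proposition~\ref{prop-recurrence}, a recurrence theorem for maps of
finite differentiability.

The paper is arranged as follows. In \S\ref{sec-prelims} we collect the facts
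about holonomy that are needed, and in \S\ref{sec-commutators} we prove that
iterated commutators converge. Contact points are studied in
\S\ref{sec-contact}. The recurrence theorem occupies \S\ref{sec-recurrence},
which is the technical core of the paper. Theorems~\ref{thm-main} and
\ref{thm-smooth} are deduced in \S\ref{sec-main}, and \S\ref{sec-examples}
contains the examples.

\section{Holonomy preliminaries}\label{sec-prelims}

Manifolds are Hausdorff, second countable and without boundary. Foliations
are at least $C^1$ and have codimension $q\geq1$; the class $C^s$ refers to
the transverse transition maps. We may and do assume $0<\alpha<1$. We write
$|\cdot|$ for the maximum norm on $\mR^q$, and set $B(\rho)=(-\rho,\rho)^q$.

\subsection{Holonomy groups}

By a {\it transversal} we mean a transverse disk $T$ in a foliation chart,
identified with an open subset of $\mR^q$ by the transverse coordinates. The
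holonomy maps between open subsets of $T$ form a pseudogroup $\cH$, whose
orbits are the intersections of the leaves with $T$. Given $x\in T$, which we
place at the origin, the germs at $x$ of the elements of $\cH$ fixing $x$ form
the holonomy group $G$ of the leaf $L_x$. Their derivatives form the linear
holonomy group $\Lambda\subset{\rm GL}(q,\mR)$. If $L_x$ is compact, both
groups are finitely generated.

A point is {\it recurrent} for a pseudogroup if it is a limit of other points
of its orbit.

\begin{lemma}\label{lem-closed}
If all leaves are closed, then no orbit of $\cH$ has an accumulation point in
$T$. In particular, there are no recurrent points.
\end{lemma}
\begin{proof}
An orbit is a countable closed subset of $T$, so it has an isolated point by
the Baire theorem. As $\cH$ is transitive on it, all its points are isolated.
\end{proof}

Thurston's stability theorem \cite{Thurston} states that a non-trivial
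finitely generated group of germs of $C^1$-diffeomorphisms of $(\mR^q,0)$, all
with derivative $I$ at $0$, maps onto $\mZ$. We use it in the following form.

\begin{lemma}\label{lem-thurston}
If $G$ is finitely generated and infinite, and $\Lambda$ is virtually
solvable, then $G$ is virtually indicable.
\end{lemma}
\begin{proof}
If $\Lambda$ is finite, apply Thurston's theorem to the kernel of
$G\to\Lambda$. Otherwise, take an infinite solvable subgroup of finite index
in $\Lambda$. The last term of its derived series which has finite index is
finitely generated and has infinite abelianization, so it maps onto $\mZ$.
\end{proof}

\subsection{The good set}

Let $\F$ be compact. The {\it good set} $M\smallsetminus X$ is open by Reeb
stability. It is dense, since the leaves without holonomy form a residual set
\cite{EMT}. As $X$ is saturated, $T\cap X$ is closed and nowhere dense in each
transversal $T$. The next lemma is the differentiable case of an argument
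going back to Montgomery \cite{Montgomery}.

\begin{lemma}\label{lem-identity}
Let $h\in\cH$ be defined on a connected open set $V\subset T\smallsetminus X$.
If $h$ is the identity on a non-empty open subset of $V$, then it is the
identity on $V$.
\end{lemma}
\begin{proof}
Let $y\in V$ be in the closure of the interior of the fixed set of $h$. Then
$h(y)=y$ and $Dh(y)=I$. Since $y\notin X$, the germ of $h$ at $y$ has finite
order $n$. The map $\varphi=\frac1n(\id+h+\cdots+h^{n-1})$ is injective near
$y$, because $D\varphi(y)=I$, and satisfies $\varphi\circ h=\varphi$. Hence
$h=\id$ near $y$. So the interior of the fixed set is closed in $V$.
\end{proof}

\subsection{Linear holonomy}

The algebraic part of the next lemma is due to Conze and Guivarc'h \cite{CG};
compare also \cite{Ribon2015}.

\begin{lemma}\label{lem-linear}
Suppose that all leaves are closed, and that $\F$ is $C^s$, where $s=1+\alpha$
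or $s\geq2$ is an integer. There is a homomorphism
$\pi\colon\Lambda\to{\rm O}(q)$ with nilpotent kernel and the following
property. Given $g_1,\dots,g_p\in G$, there are linear coordinates on $T$,
centered at $x$, in which each $g_i$ is represented by an element of $\cH$
defined on $B(3)$, and as $C^s$-close as we wish to the linear map
$\pi(Dg_i(x))$.
\end{lemma}
\begin{proof}
All eigenvalues of elements of $\Lambda$ have modulus one. Otherwise, some
$g\in G$ has an eigenvalue of modulus less than one. The strong stable manifold
theorem \cite[\S5]{HPS} then gives $y\neq0$ with $g^n(y)\to0$, contrary to
Lemma~\ref{lem-closed}.

Put $\Lambda$ in block upper triangular form, with irreducible diagonal
blocks. Let $\Lambda_1$ be the group induced on one block, and $\mathcal A$
the algebra spanned by $\Lambda_1$. The kernel of the trace form
${\rm tr}(ab)$ on $\mathcal A$ is an ideal of nilpotent matrices, so it is
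zero by irreducibility. The trace is bounded on $\Lambda_1$, which contains a
basis of $\mathcal A$. Thus $\Lambda_1$ is bounded, and preserves an inner
product. We may therefore assume that all diagonal blocks are orthogonal. Let
$\pi(A)$ be the block diagonal part of $A$. The kernel of $\pi$ is unipotent.

Scaling the $j$-th block of coordinates by $\tau^j$, with $\tau$ small, brings
each $Dg_i(0)$ as close as we wish to $\pi(Dg_i(0))$. With $\tau$ fixed, the
maps $y\mapsto g_i(\lambda y)/\lambda$ converge to $Dg_i(0)$ in $C^s(B(3))$ as
$\lambda\to0$.
\end{proof}

\section{Properties of iterated commutators}\label{sec-commutators}

In this section we prove a version in finite differentiability of the
convergence lemma of Ghys \cite{Ghys}. For $C^2$-maps of an interval, a result
of this kind was obtained by Eskif and Rebelo \cite{ER}.

For $g\colon B(\rho)\to\mR^q$, let $\|g\|_{s,\rho}$ denote the $C^s$-norm of
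$g-\id$. For a finite list $S$ of maps, $\|S\|_{s,\rho}$ is the largest norm of
a member. A word is {\it balanced} if each letter has exponent sum zero in it.
A {\it commutator sequence of length $\ell$} is a sequence of finite lists
$S_0,S_1,\dots$ such that each member of $S_{n+1}$ is a balanced word of length
at most $\ell$ in the members of $S_n$ and their inverses. Set
\[ u_n(y)=\max_{g\in S_n}|g(y)-y| \ . \]

\begin{prop}\label{prop-converge}
Let $s=1+\alpha$, or let $s\geq 2$ be an integer. There is
$\eta_0=\eta_0(q,s,\ell)>0$ such that, for every commutator sequence of length
$\ell$ with $\|S_0\|_{s,3}\leq\eta\leq\eta_0$, the members of all the $S_n$ are
defined on $B(2)$, as elements of the pseudogroup generated by $S_0$, and
\begin{equation}\label{eq-halving}
u_{n+1}(y)\leq u_n(y)/2 \quad\text{for all } y\in B(2) \ .
\end{equation}
If $s=2k$ with $k$ an integer, then also
$\|S_n\|_{k,2}\leq2^{-n}\eta^{1/3}$.
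\end{prop}
\begin{proof}
We use the interpolation inequality
$\|f\|_{C^j}\leq C\|f\|_{C^0}^{1-j/s}\|f\|_{C^s}^{j/s}$, $0\leq j\leq s$, on
the cubes $B(\rho)$ with $2\leq\rho\leq3$; see \cite[Appendix A]{Hormander}.
Put $\rho_n=2+2^{-n}$, $\beta=1-1/s$ and $\theta=1+\beta/2$. We show by
induction that $S_n$ is defined on $B(\rho_n)$, and that
\begin{equation}\label{eq-induction}
e_n:=\|S_n\|_{0,\rho_n}\leq\eta^{\theta^n} \ ,\qquad
M_n:=1+\|S_n\|_{s,\rho_n}\leq2C_1^{\,n} \ ,
\end{equation}
where $C_1=C_1(q,s,\ell)$ is specified below. This holds for $n=0$. Each
smallness condition on $\eta$ below has the form
$C^{n+1}\eta^{c\theta^n}\leq1$ with $c>0$, so it can be met for all $n$ at
once.

Assume \eqref{eq-induction} for $n$. By interpolation, the maps $g-\id$ for
$g\in S_n$ have a common Lipschitz constant $\kappa\leq Ce_n^\beta M_n$. So for
$\eta$ small,
\[ \kappa\leq\eta^{3\beta\theta^n/4} \ ,\qquad \kappa\leq1/(4\ell^2) \ ,\qquad
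\ell e_n\leq2^{-n-1} \ . \]
Each $g\in S_n$ is then a diffeomorphism onto its image, which contains
$B(\rho_n-e_n)$, and $g^{-1}$ moves points by at most $e_n$. Hence words of
length at most $\ell$ are defined on $B(\rho_{n+1})$.

Let $w$ be a balanced word of length at most $\ell$, and let
$y=y_0,y_1,\dots,y_j=w(y)$ be the points obtained by applying its letters in
turn. Put $\Delta=\max_i|y_i-y|$. If a step applies $g=\id+f$, then
$y_{i+1}-y_i=f(y_i)$, and if it applies $g^{-1}$, then
$y_{i+1}-y_i=-f(y_{i+1})$. So each step differs from $\pm f(y)$ by at most
$\kappa\Delta$. It follows that $\Delta\leq\ell(u_n(y)+\kappa\Delta)$, whence
$\Delta\leq2\ell u_n(y)$. As $w$ is balanced, the terms $\pm f(y)$ cancel in
the sum of the steps, and
\[ |w(y)-y|\leq\ell\kappa\Delta\leq2\ell^2\kappa\,u_n(y) \ . \]
This gives \eqref{eq-halving}, and also
$e_{n+1}\leq2\ell^2\eta^{(1+3\beta/4)\theta^n}\leq\eta^{\theta^{n+1}}$.

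Next we bound $M_{n+1}$, using only that $\kappa\leq1/(4\ell^2)$. If
$s=1+\alpha$, the chain rule bounds the H\"older seminorm of $Dw$ by a constant
times $M_n$. If $s$ is an integer, interpolation applied to $Dg$ gives
\[ |D^jg|\leq C\,M_n^{(j-1)/(s-1)} \ ,\qquad 1\leq j\leq s \ . \]
By the higher order chain rule, bounds of this form are preserved under
composition and inversion, with a larger constant. In both cases
$M_{n+1}\leq C_1M_n$, with $C_1$ depending only on $q,s,\ell$. This completes
the induction.

Finally, if $s=2k$, then
$\|S_n\|_{k,2}\leq Ce_n^{1/2}M_n\leq2^{-n}\eta^{1/3}$ for $\eta$ small.
\end{proof}

\section{Contact points in the bad set}\label{sec-contact}

In this section $\F$ is a compact $C^{1+\alpha}$-foliation. We single out a
dense set of points of $X$, and determine their linear holonomy.

\begin{defn}
A point $x\in X$ is a {\em contact point} if there are a transversal $T$
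through $x$, and a convex open set $V\subset T\smallsetminus X$, such that $x$
lies in the closure of $V$.
\end{defn}

The following construction is taken from the proof of the density of tame
points in \cite[\S5]{HW}.

\begin{lemma}\label{lem-dense}
The contact points are dense in $X$.
\end{lemma}
\begin{proof}
Let $T$ be a transversal through $x_1\in X$, and choose
$y\in T\smallsetminus X$ close to $x_1$. Let $V$ be the largest open Euclidean
ball with center $y$ which misses $X$. Its radius is positive, and at most the
distance from $y$ to $x_1$. Its boundary contains a point of $X$, which is a
contact point close to $x_1$.
\end{proof}

\begin{prop}\label{prop-contact}
If $x$ is a contact point, then the linear holonomy group $\Lambda$ of $L_x$ is
virtually solvable.
\end{prop}
\begin{proof}
Suppose not. By the Tits alternative \cite{Tits}, $\Lambda$ contains a free
pair $A_0,B_0$. Let $\pi$ be as in Lemma~\ref{lem-linear}. Since ${\rm O}(q)$
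is compact, we may replace $A_0$ and $B_0$ by positive powers so that
$\pi(A_0)$ and $\pi(B_0)$ are as close as we wish to $I$; the pair remains
free. By Lemma~\ref{lem-linear}, after a linear change of coordinates there are
$a_0,b_0\in\cH$, defined on $B(3)$ and fixing $x=0$, whose derivatives at $0$
are a free pair, and such that
\[ \|a_0\|_{1+\alpha,3} \ ,\ \|b_0\|_{1+\alpha,3}\leq\eta_0(q,1+\alpha,4) \ . \]
The set $V$ remains convex. We replace it by $V\cap B(2)$, which is convex and
has $0$ in its closure.

With $[a,b]=aba^{-1}b^{-1}$, define
\[ a_{n+1}=[a_n,b_n] \ ,\qquad b_{n+1}=[a_n,b_n^{-1}] \ . \]
If $A,B$ is a free pair, then $[A,B]$ and $[A,B^{-1}]$ do not commute, so they
are again a free pair. Hence $Da_n(0)\neq I$ for all $n$.

By Proposition~\ref{prop-converge}, the maps $a_n\in\cH$ are defined on $B(2)$
and converge there to the identity. By Lemma~\ref{lem-closed}, each $y\in V$
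satisfies $a_n(y)=y$ for all large $n$. The Baire theorem now gives an $n$ such
that $a_n$ is the identity on a non-empty open subset of $V$. By
Lemma~\ref{lem-identity}, $a_n$ is the identity on all of $V$. As $0$ is in the
closure of $V$, we get $Da_n(0)=I$, a contradiction.
\end{proof}

\section{Recurrent points for maps close to the identity}
\label{sec-recurrence}

Throughout this section, $d=2q$ and $N=2^d$. Define words $\delta_j$ in $2^j$
letters by letting $\delta_0$ be a single letter, and $\delta_{j+1}$ the
commutator of two copies of $\delta_j$ in disjoint sets of letters. The same
notation is used for Lie brackets. A group has derived length at most $d$ if
and only if $\delta_d$ is trivial on it. In a Lie algebra $\fg$, the values of
$\delta_d$ span the derived algebra $\fg^{(d)}$. The goal of the section is the
following.

\begin{prop}\label{prop-recurrence}
Given $q$ and an integer $\nu\geq1$, there are an integer $s\geq2$ and
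$\eta_1>0$ with the following property. Let
$g_1,\dots,g_N\colon B(3)\to\mR^q$ be $C^s$-maps with
$\|g_i\|_{s,3}\leq\eta\leq\eta_1$. Then there is a set $Z$ of Lebesgue measure
at most $\eta^{1/4}$, such that every $y\in B(1)\smallsetminus Z$ with
\begin{equation}\label{eq-hypothesis}
|\delta_d(g_1,\dots,g_N)(y)-y|\geq\eta^\nu
\end{equation}
is recurrent for the pseudogroup generated by the $g_i$.
\end{prop}

\subsection{Solvable Lie algebras of vector fields}

We use two known results. First, a solvable Lie algebra of formal vector fields
in $q$ variables over $\mC$ has derived length at most $2q$. This is due to
Makedonskyi and Petravchuk \cite{MP}, and to Martelo and Rib\'on \cite{MR} for
fields vanishing at the origin; we need the general case. Second, the
Nullstellensatz holds for polynomials over $\mC$ in countably many variables
\cite{Lang}: a polynomial which vanishes at all common zeros of an ideal has a
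power in that ideal.

\begin{lemma}\label{lem-null}
There are integers $m,r\geq1$, depending only on $q$, with the following
property. Let $A$ be a commutative $\mR$-algebra, and $\fg$ a real Lie algebra
of polynomial vector fields in $x_1,\dots,x_q$ with coefficients in $A$. For
$Y_1,\dots,Y_N\in\fg$, the $m$-th power of each component of
$\delta_d(Y_1,\dots,Y_N)(0)$ lies in the ideal of $A$ generated by the
coefficients of degree at most $r$ of the elements of $\fg^{(d+1)}$.
\end{lemma}
\begin{proof}
Let $Z_1,\dots,Z_N$ be formal vector fields whose coefficients are independent
indeterminates, and let $\mathfrak f$ be the real Lie algebra which they
generate. In the real polynomial ring on these indeterminates, let $J$ be the
ideal generated by all coefficients of all elements of $\mathfrak f^{(d+1)}$.

A complex zero of $J$ is an $N$-tuple of formal vector fields which generates a
solvable Lie algebra. This algebra has derived length at most $d$, so
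$\delta_d$ vanishes on the tuple. By the Nullstellensatz, and taking real
parts, there is an $m$ such that the $m$-th power of each component of
$\delta_d(Z_1,\dots,Z_N)(0)$ lies in $J$. These $q$ relations involve only
finitely many generators of $J$, which are coefficients of degree at most $r$
for some $r$. Now substitute $Y_i$ for $Z_i$.
\end{proof}

\subsection{An inequality for commutators}

Fix an integer $K\geq2$. For a finite list $S$, let $S'$ be the list of all
commutators
\[ [g_1,[g_2,\dots,[g_{j-1},g_j]\dots]] \ ,\qquad 2\leq j\leq K \ ,\quad
g_i\in S \ . \]
Put $S_0=S$ and $S_{n+1}=S_n'$. This is a commutator sequence of length
$2^{K+1}$, and $S_d$ contains all values of $\delta_d$ on $S$. Besides
$u_n=u_{n,0}$, we use the quantities
\[ u_{n,j}(y)=\max\{\,|\partial^\gamma(g-\id)(y)| \ : \ g\in S_n,\
|\gamma|\leq j\,\} \ , \]
where $|\gamma|$ is the order of the multi-index $\gamma$. The point of the
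next lemma is that $m$ and $r$ do not depend on $K$.

\begin{lemma}\label{lem-inequality}
There are $C,\sigma_0>0$, depending only on $q$ and $K$, such that every finite
list $S$ with $\|S\|_{r+K,1}\leq\sigma\leq\sigma_0$ satisfies
\begin{equation}\label{eq-inequality}
u_d(0)^m\leq C\left(u_{d+1,r}(0)+\sigma^K\right) \ .
\end{equation}
\end{lemma}
\begin{proof}
A member of $S_d$ involves at most $p=K^d$ members of $S$, so we may assume
that $S=(g_1,\dots,g_p)$. Put $k=r+K$. We first prove an algebraic form of
\eqref{eq-inequality} for universal maps.

Let $P$ be the real polynomial ring in the components of vector indeterminates
$a_{i,\gamma}$, for $1\leq i\leq p$ and $|\gamma|\leq k$. Let $\fa$ be the
ideal generated by the indeterminates, and $A=P/\fa^K$. The polynomial maps
with coefficients in $A$ which are congruent to the identity modulo $\fa$ form
a group $\Gamma$. It contains the list $\Sigma$ of the maps
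\[ x\longmapsto x+\sum_{|\gamma|\leq k}a_{i,\gamma}x^\gamma \ ,\qquad
1\leq i\leq p \ . \]
The polynomial vector fields with coefficients in $\fa/\fa^K$ form a Lie
algebra $\mathfrak n$, in which brackets of weight $K$ vanish. Regard
$\mathfrak n$ and $\Gamma$ as operators on $A[x]$. Then $\exp$ and $\log$ are
finite series, and give inverse bijections between $\mathfrak n$ and $\Gamma$.
With the appropriate sign convention for the bracket, the group law is given by
the Campbell--Hausdorff formula. We need two observations.

(i) {\it Let $I$ be an ideal of $A$, $j\geq0$ and $W\in\Gamma$. The
coefficients of degree at most $j$ of $W-\id$ lie in $I$ if and only if those
of $\log W$ do.} Indeed, the two conditions say respectively that the operators
$\varphi\mapsto\varphi\circ W-\varphi$ and $\log W$ map $A[x]$ into the ideal
generated by $I$ and the monomials of degree $j+1$. Each of these operators is
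a polynomial without constant term in the other.

(ii) {\it Let $\fg$ be the real Lie algebra generated by the logarithms of the
members of $\Sigma$. For $n\geq1$, the logarithms of the members of $\Sigma_n$
span $\fg^{(n)}$.} Let $\fg=\fg_1\supset\fg_2\supset\cdots\supset\fg_K=0$ be the
lower central series. The logarithm of a commutator of weight $j$ is congruent
modulo $\fg_{j+1}$ to the corresponding bracket, and these brackets span
$\fg_j$ modulo $\fg_{j+1}$. Downward induction on $j$ gives the case $n=1$. The
general case follows by applying this case to $\Sigma_1,\Sigma_2,\dots$ in turn.

Now let $I$ be generated by the coefficients of degree at most $r$ of the maps
$W'-\id$, for $W'\in\Sigma_{d+1}$. By (i) and (ii), the coefficients of degree
at most $r$ of all elements of $\fg^{(d+1)}$ lie in $I$. Let $W\in\Sigma_d$. By
(ii), $\log W$ is a finite sum of values of $\delta_d$ on $\fg$. By
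Lemma~\ref{lem-null}, and (i) with $j=0$, the components of $W(0)$ lie in an
ideal generated by finitely many elements $c_1,\dots,c_n\in A$ with
$c_i^m\in I$.

For $W\in\Gamma$, let $[W]_\gamma\in P^q$ be the representative of degree less
than $K$ of the coefficient of $x^\gamma$ in $W-\id$. Lift the relations just
found to $P$, and give the indeterminates real values of modulus at most
$\sigma\leq1$. Each fixed element of $P$ is then bounded, and each fixed
element of $\fa^K$ is $O(\sigma^K)$. Thus
$|[W]_0|\leq C(\max_i|c_i|+\sigma^K)$, and so
\begin{equation}\label{eq-universal}
\max_{W\in\Sigma_d}|[W]_0|^m\leq
C\Big(\max_{W'\in\Sigma_{d+1},\ |\gamma|\leq r}|[W']_\gamma|+\sigma^K\Big) \ .
\end{equation}
The constants depend only on $q$ and $K$, as all the objects involved do.

To pass to the given maps, evaluate $a_{i,\gamma}$ at the Taylor coefficients
of $g_i-\id$ at $0$. Let $w$ be one of the finitely many words defining $S_d$
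and $S_{d+1}$, and let $W$ be its value on $\Sigma$. We claim that for
$|\gamma|\leq r$,
\begin{equation}\label{eq-taylor}
\frac1{\gamma!}\,\partial^\gamma\big(w(g_1,\dots,g_p)-\id\big)(0)
=[W]_\gamma+O(\sigma^K) \ .
\end{equation}
Put $g_i^t=\id+t(g_i-\id)/\sigma$. By the chain rule and the inverse function
theorem, there is $\sigma_0\in(0,1]$, depending only on $q$ and $K$, such that
$\Phi(t,x)=w(g_1^t,\dots,g_p^t)(x)$ is defined for $|t|\leq\sigma_0$ and
$x\in B(1/2)$, with $C^k$-norm bounded in terms of $q$ and $K$. The $k$-jet of
$\Phi$ at $(0,0)$ is unchanged if the $g_i$ are replaced by their Taylor
polynomials of degree $k$. Hence, for $|\gamma|\leq r$, the Taylor polynomial
in $t$ of degree $K-1$ of $\partial_x^\gamma(\Phi-x)(t,0)/\gamma!$ is
$[W]_\gamma$ evaluated at the values $ta_{i,\gamma'}/\sigma$. Taylor's formula
at $t=\sigma$ gives \eqref{eq-taylor}. Finally, \eqref{eq-universal} and
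\eqref{eq-taylor} imply \eqref{eq-inequality}.
\end{proof}

\subsection{Values and derivatives}

The right side of \eqref{eq-inequality} involves derivatives. At most points
these are controlled by the values. It matters below that the constant in the
next lemma is independent of the number of functions.

\begin{lemma}\label{lem-sublevel}
Let $f_1,\dots,f_p$ be real functions on $B(1)$ with $C^2$-norms at most
$\epsilon\leq1$. Outside a set of measure at most $C\epsilon$, where $C$
depends only on $q$, we have
\[ \max_i|f_i|\geq\big(\max_{i,j}|\partial_jf_i|\big)^3 \ . \]
\end{lemma}
\begin{proof}
A point where this fails lies in one of the sets
\[ E_{\lambda,j}=\{\,\max_i|\partial_jf_i|>\lambda \ ,\
\max_i|f_i|<8\lambda^3\,\} \ ,\qquad \lambda=2^{-n}\epsilon \ ,\quad n\geq1 \ . \]
Cut each segment of $B(1)$ parallel to the $j$-th axis into at most $5/\lambda$
intervals of length at most $\lambda/2$. If one of these meets $E_{\lambda,j}$,
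then some $f_i$ has $|\partial_jf_i|>\lambda/2$ throughout it, so the
intersection has length at most $32\lambda^2$. Thus $E_{\lambda,j}$ has measure
at most $2^{q-1}\cdot160\lambda$. Now sum over $j$ and $n$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop-recurrence}}

With $m$ and $r$ as in Lemma~\ref{lem-null}, set
\[ E=\max\{\nu,\,3^r(m+1)\} \ ,\quad K=6(m+1)E^d \ ,\quad k=r+K \ ,\quad
s=2k \ . \]
Form the lists $S_n$ from $S=(g_1,\dots,g_N)$, using this value of $K$. From
now on, constants and the required smallness of $\eta$ depend only on $q$ and
$\nu$. By Proposition~\ref{prop-converge},
\begin{equation}\label{eq-small}
\|S_n\|_{k,2}\leq2^{-n}\eta^{1/3} \ ,\qquad u_{n+1}\leq u_n/2 \ ,\qquad
u_0\leq\eta \ .
\end{equation}

For each $n\geq0$ and $0\leq j<r$, apply Lemma~\ref{lem-sublevel} to the
components of the maps $\partial^\gamma(g-\id)$, for $g\in S_n$ and
$|\gamma|\leq j$. Since also $u_{n,j}\geq u_n^3$, we get
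$u_{n,j}\geq u_{n,j+1}^3$ outside a set of measure at most
$C2^{-n}\eta^{1/3}$. The union $Z$ of all these sets has measure at most
$\eta^{1/4}$ when $\eta$ is small. Fix $y\in B(1)\smallsetminus Z$ satisfying
\eqref{eq-hypothesis}, and evaluate all the $u_{n,j}$ at $y$. Then for all $n$,
\begin{equation}\label{eq-generic}
u_{n,1}\leq u_n^{1/3} \ ,\qquad u_{n,r}\leq u_n^{1/3^r} \ .
\end{equation}

We first claim that, whenever $u_n>0$,
\begin{equation}\label{eq-step}
u_{n+d}^m\leq C_2\left(u_{n+d+1}^{1/3^r}+u_n^{K/6}\right) \ .
\end{equation}
Put $\rho=u_n^{1/6}\leq\eta^{1/6}$, and let $\widetilde S$ be the list of maps
$\widetilde g(x)=(g(y+\rho x)-y)/\rho$ on $B(1)$, for $g\in S_n$. At the
origin, $\widetilde g-\id$ has value at most $\rho^5$, and first derivatives at
most $\rho^2$ by \eqref{eq-generic}. Its derivatives of orders $2$ to $k$ are
at most $\rho$ on $B(1)$, by \eqref{eq-small}. Hence
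$\|\widetilde S\|_{k,1}\leq C\rho$, and Lemma~\ref{lem-inequality} applies with
$\sigma=C\rho$. The members of $\widetilde S_j$ are the rescaled members of
$S_{n+j}$, so
\[ (u_{n+d}/\rho)^m\leq C\left(u_{n+d+1,r}/\rho+\rho^K\right) \ . \]
Multiply by $\rho^m$, noting that $\rho^m\leq\rho\leq1$, and use
\eqref{eq-generic}. This proves \eqref{eq-step}.

Next we show by induction that
\begin{equation}\label{eq-lower}
u_{j+1}\geq u_j^E>0 \quad\text{for all } j\geq0 \ .
\end{equation}
For $j<d$, conditions \eqref{eq-hypothesis} and \eqref{eq-small} give
$u_j\geq u_{j+1}\geq u_d\geq\eta^\nu\geq u_j^E$, so \eqref{eq-lower} holds.
Suppose that it holds for all $j<n+d$, where $n\geq0$. Then
$u_{n+d}\geq u_n^{E^d}>0$, and so $u_n^{K/6}\leq u_{n+d}^{m+1}$ by the choice
of $K$. If $\eta\leq1/(2C_2)$, then \eqref{eq-step} yields
\[ u_{n+d+1}^{1/3^r}\geq u_{n+d}^m/C_2-u_{n+d}^{m+1}\geq u_{n+d}^{m+1} \ . \]
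As $E\geq3^r(m+1)$, this gives \eqref{eq-lower} for $j=n+d$.

Thus for every $n$ there is $h_n\in S_n$ with
$0<|h_n(y)-y|\leq2^{-n}\eta$, and $y$ is recurrent. \qed

\section{Proof of Main Theorems}\label{sec-main}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
The contact points are dense in $X$ by Lemma~\ref{lem-dense}, and their leaves
have virtually solvable linear holonomy by Proposition~\ref{prop-contact}.
These leaves are compact and have infinite holonomy, so
Lemma~\ref{lem-thurston} applies to them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-smooth}]
Replace $M$ by $U$, which does not change the holonomy group $G$ of $L$. By
Lemma~\ref{lem-closed}, $\cH$ has no recurrent points. We keep the notation
$d=2q$ and $N=2^d$.

(1) Let $s(q)=s$ and $\eta_1$ be given by Proposition~\ref{prop-recurrence} for
$\nu=2N+2$. Suppose that $\Lambda$ is not virtually solvable, and let $\pi$ be
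as in Lemma~\ref{lem-linear}. Then $\pi(\Lambda)$ is not virtually solvable
either. Its closure is a compact Lie group, whose Lie algebra is therefore not
solvable. Choose $\xi_1,\dots,\xi_N$ in this Lie algebra with
$\Xi=\delta_d(\xi_1,\dots,\xi_N)\neq0$. The matrices $R_i=\exp(t\xi_i)$ satisfy
\[ \delta_d(R_1,\dots,R_N)=I+t^N\Xi+O(t^{N+1}) \ . \]
Let $\Omega\subset B(1)$ be a non-empty open set on which $|\Xi y|$ is bounded
away from zero. Fix $t>0$ so small that, for $\eta=t^{1/2}$, we have
$\eta\leq\eta_1$, the measure of $\Omega$ exceeds $\eta^{1/4}$, and
\[ \|R_i\|_{s,3}\leq\eta/2 \ ,\qquad
|\delta_d(R_1,\dots,R_N)y-y|\geq2t^{N+1}=2\eta^\nu
\quad\text{for } y\in\Omega \ . \]
Each $R_i$ is in the closure of $\pi(\Lambda)$. So by Lemma~\ref{lem-linear},
in suitable linear coordinates there are $g_i\in\cH$, defined on $B(3)$, which
are as $C^s$-close to the $R_i$ as we wish. We may thus assume that
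$\|g_i\|_{s,3}\leq\eta$, and that \eqref{eq-hypothesis} holds on $\Omega$.
Proposition~\ref{prop-recurrence} gives a recurrent point, a contradiction.
Hence $\Lambda$ is virtually solvable. If $G$ is infinite, then it is virtually
indicable by Lemma~\ref{lem-thurston}.

(2) Let $g_1,\dots,g_N\in G$ be tangent to the identity, and suppose that
$\delta_d(g_1,\dots,g_N)$ has a non-trivial Taylor series. Write
\[ \delta_d(g_1,\dots,g_N)(y)=y+Q(y)+O(|y|^{p+1}) \ , \]
where $Q\neq0$ is homogeneous of degree $p\geq2$. Let $s$ and $\eta_1$ be given
by Proposition~\ref{prop-recurrence} for $\nu=2p$. Let $\Omega\subset B(1)$ be
a non-empty open set on which $|Q|$ is bounded away from zero. Put
$g_i^\lambda(y)=g_i(\lambda y)/\lambda$ and $\eta=\lambda^{1/2}$. For $\lambda$
small, $\|g_i^\lambda\|_{s,3}\leq C\lambda\leq\eta\leq\eta_1$, the measure of
$\Omega$ exceeds $\eta^{1/4}$, and for $y\in\Omega$,
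\[ |\delta_d(g_1^\lambda,\dots,g_N^\lambda)(y)-y|
=\lambda^{p-1}|Q(y)|+O(\lambda^p)\geq\lambda^p=\eta^\nu \ . \]
Again we obtain a recurrent point, which is impossible.

So the elements of the formal holonomy group which are tangent to the identity
form a group of derived length at most $d$. This group is normal, and the
quotient is $\Lambda$, which is virtually solvable by (1).
\end{proof}

\section{Two examples}\label{sec-examples}

\subsection{Rational homology spheres}\label{subsec-spheres}

This is a variant of the classical examples of instability on open manifolds
\cite{Reeb,Epstein1976}. On the $5$-manifold
\[ \{(s,t,v,\theta)\in\mR\times\mR\times\mR^3\times\mR/\mZ \ : \
v_1^2+v_2^2+v_3^2+s^2t^2=1\} \]
the forms $ds$ and $dt-s\,d\theta$ are independent, and define a foliation of
codimension two. For $s\neq0$ the leaves are graphs $\theta=t/s+{\rm const}$
over an ellipsoid, so they are $3$-spheres. For $s=0$ they are copies of
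$S^2\times S^1$, and the holonomy around the circle is the map
$(s,t)\mapsto(s,t+s)$, which has infinite order. The involution
$(s,t,v,\theta)\mapsto(-s,t,-v,-\theta)$ is free and preserves the foliation.
In the quotient, each leaf is $S^3$ or $\mR P^3\#\mR P^3$. So we have a compact
foliation whose leaves all have first Betti number zero, and whose bad set is
not empty.

\subsection{Free holonomy}

For a round open disk $D\subset\mC$, let $\cG(D)$ be the group of
$C^\infty$-diffeomorphisms of $\mC\times\mR$ of the form
$(z,t)\mapsto(h(z),t+\varphi(z))$ which are the identity for $z$ outside a
compact subset of $D$. Call a finite list in $\cG(D)$ {\it proper} if the
orbits of the group that it generates have no accumulation points.

\begin{lemma}\label{lem-wreath}
Let $w$ be a non-trivial reduced word in letters $x_1,\dots,x_p$. For every
$D$, there are proper lists $g_1,\dots,g_p\in\cG(D)$, arbitrarily
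$C^\infty$-close to the identity, with $w(g_1,\dots,g_p)\neq\id$.
\end{lemma}
\begin{proof}
We use induction on the length $\ell$ of $w$. We may assume that $D$ is the
unit disk and that $x_1$ occurs in $w$. Let $\chi\colon\mC\to[0,1]$ be a smooth
radial function, equal to $1$ for $|z|\leq1/2$ and to $0$ for $|z|\geq3/4$. For
a large integer $n>2\ell$, put
\[ a(z,t)=\big(e^{2\pi\sqrt{-1}\,\chi(z)/n}z,\ t+\chi(z)(1-\chi(z))/n\big) \ . \]
This map is close to the identity and has infinite order. Each of its orbits is
either finite, or advances in $t$ by a fixed non-zero step. If $x_1$ has
non-zero exponent sum in $w$, take $g_1=a$ and $g_j=\id$ for $j\geq2$.

Otherwise, $w$ can be written as a shorter non-trivial word $\widetilde w$ in
the letters $x_{i,j}=x_1^ix_jx_1^{-i}$, where $|i|\leq\ell$ and $j\geq2$.
Choose a disk $D'\subset\{|z|<1/2\}$ whose $n$ images under the rotations by
multiples of $2\pi/n$ are disjoint. By induction there is a proper list
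$(h_{i,j})$ in $\cG(D')$, as close to the identity as we wish, on which
$\widetilde w$ is non-trivial. Set
\[ g_1=a \ ,\qquad g_j=\prod_{|i|\leq\ell}a^{-i}h_{i,j}a^i \quad(j\geq2) \ . \]
The factors of $g_j$ have disjoint supports, and $a^ig_ja^{-i}$ agrees with
$h_{i,j}$ on $D'\times\mR$. Hence $w(g_1,\dots,g_p)\neq\id$. An orbit which
meets $D'\times\mR$ lies in the union of the $n$ rotated copies of an orbit of
the $h_{i,j}$. Every other orbit is an orbit of $a$. So the list is proper.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-free}]
Let $w_1,w_2,\dots$ be a sequence in which every non-trivial reduced word in
two letters occurs infinitely often. Choose disjoint disks
$D_j\subset\mC\smallsetminus\{0\}$ converging to $0$. By Lemma~\ref{lem-wreath}
there are proper pairs $a_j,b_j\in\cG(D_j)$, within $2^{-j}$ of the identity in
the $C^j$-norm, with $w_j(a_j,b_j)\neq\id$. The products $a=\prod a_j$ and
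$b=\prod b_j$ are $C^\infty$-diffeomorphisms of $\mR^3$ fixing the origin, and
the orbits of the group that they generate have no accumulation points. As $a$
and $b$ commute with the translations in $t$, the map $w_j(a,b)$ moves a point
of $D_j\times\{0\}$. Hence the germs of $a$ and $b$ at the origin are a free
pair.

The fundamental group of a closed orientable surface of genus two maps onto the
free group of rank two. Suspend the resulting action on $\mR^3$. The leaves of
the suspension are closed, and the leaf through the origin is compact, with
holonomy group free of rank two.
\end{proof}

\end{document}
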